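\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\symm{\mathfrak{S}}
\def\Hilb{\mathrm{Hilb}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Mat{\mathrm{Mat}}
\def\Sym{\mathrm{Sym}}
\def\Spec{\mathrm{Spec}}
\def\Tor{\mathrm{Tor}}
\def\Br{\mathrm{Br}}
\def\Cent{\mathrm{Cent}}
\def\diag{\Delta}

\begin{document}

\title[Modular Springer theory]
{Springer theory and polynomial invariants in every characteristic}
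\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite linear group, in any characteristic, whose invariants
form a polynomial algebra. We show that the group which $W$ induces on a
maximal eigenspace again has polynomial invariants. This extends the theorem
of Lehrer and Springer to the modular case, where the degrees must be
corrected by powers of the characteristic. The proof rests on a second
theorem, which together with work of Kemper and Malle classifies the groups
with polynomial invariants on modules having no trivial composition factor.
As an application, Gordon's evaluation of the bimahonian distribution at a
repeated root of unity is extended to every such $W$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro-section}

We prove three main results about finite linear groups with polynomial
invariants (Theorems~\ref{subquotient-theorem}, \ref{classification-theorem},
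\ref{sieving-theorem}). In each of them the characteristic may divide the
order of the group. This introduction states them and describes their origins.

\subsection{Maximal eigenspaces}

Let $V$ be an $n$-dimensional vector space over an algebraically closed field
$k$, and let $W \subset GL(V)$ be a finite group. Say that $W$ {\it has
polynomial invariants} if
$$
k[V]^W=k[f_1,\ldots,f_n]
$$
for some homogeneous $f_1,\ldots,f_n$. Their degrees $d_1,\ldots,d_n$ are the
{\it degrees} of $W$, and have product $|W|$. Serre \cite{Serre} proved that
such a group is generated by {\it reflections}, that is, by elements $g$ for
which $g-1$ has rank one. The converse holds when $k=\CC$, but not when the
characteristic divides $|W|$.

Barcelo, Reiner and Stanton \cite{BRS} attached to each complex reflection
group a {\it bimahonian distribution}, and evaluated it at certain roots of
unity by means of Springer's regular elements \cite{Springer}. The structure
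underlying such evaluations is present at every root of unity, regular or not.

\begin{definition}
\label{subquotient-defn}
Let $\zeta \in k^\times$ be a root of unity of order $d$, and put
$V(w,\zeta):=\ker(w-\zeta)$. A {\it maximal $\zeta$-eigenspace} is a maximal
member $E$ of the family $\{V(w,\zeta)\}_{w \in W}$. Given such an $E$, let
$$
G:=\{g \in W: gv=v \text{ for all } v \in E\},
\qquad
N:=\{g \in W: gE=E\}/G .
$$
Call $N \subset GL(E)$ the {\it $\zeta$-subquotient} of $W$.
\end{definition}

For $k=\CC$, Lehrer and Springer \cite{LehrerSpringer} proved that $N$ is a
reflection group whose basic invariants are the restrictions to $E$ of those
$f_i$ with $d \mid d_i$. The regular case $G=1$ goes back to Springer
\cite{Springer} and to Denef and Loeser \cite{DenefLoeser}. Springer's theorem
on the coinvariant algebra was carried over to arbitrary fields by Reiner,
Stanton and Webb \cite{RSWebb}, and further by Broer, Reiner, Smith and Webb
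\cite{BRSW}.

In characteristic $p$ the restricted invariants need not generate $k[E]^N$.
This already happens for $GL_n(\FF_q)$; see Example~\ref{GL-example}. Moreover,
it is no longer enough to know that $N$ is generated by reflections. Our first
result shows that the theorem survives nonetheless, once one extracts roots.
From now on, $k$ has characteristic $p>0$.

\begin{theorem}
\label{subquotient-theorem}
If $W$ has polynomial invariants, then so does its $\zeta$-subquotient $N$,
for every root of unity $\zeta$. More precisely, there are homogeneous
$g_1,\ldots,g_a$ and powers $q_1,\ldots,q_a$ of $p$, each dividing $|G|$,
such that
$$
k[E]^N=k[g_1,\ldots,g_a],
\qquad
k\bigl[\,f_i|_E \,:\, d \mid d_i\,\bigr]=k[g_1^{q_1},\ldots,g_a^{q_a}].
$$
Here $a=\dim E$ is the number of degrees divisible by $d$. All the $q_j$ equal
$1$ if and only if $E$ has a $G$-stable complement in $V$.
\end{theorem}

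The proof, completed in Section~\ref{subquotient-section}, uses no
classification.

\subsection{Groups with polynomial invariants}

The modular groups with polynomial invariants have not been classified. Two
important parts of the problem have been solved:
\begin{enumerate}
\item[$\bullet$] Nakajima \cite{Nakajima83} treated $p$-groups defined over
$\FF_p$.
\item[$\bullet$] Kemper and Malle \cite{KemperMalle} determined the
{\it irreducible} groups with polynomial invariants.
\end{enumerate}
Reducible examples can be built from irreducible ones by {\it gluing}, as for
the parabolic subgroups of $GL_n(\FF_q)$; see Kuhn and Mitchell
\cite{KuhnMitchell}, Campbell and Wehlau \cite{CampbellWehlau}, and Huang
\cite{Huang}. We show that, in the absence of trivial composition factors,
{\it every} reflection group is obtained in this way.

\begin{theorem}
\label{classification-theorem}
Let $W \subset GL(V)$ be a finite group, let $V_1,\ldots,V_m$ be the
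composition factors of $V$, and let $W_i$ be the image of $W$ in $GL(V_i)$.
Assume that no $W_i$ is trivial. If $W$ is generated by reflections, then
$$
k[V]^W \cong k[V_1]^{W_1} \otimes \cdots \otimes k[V_m]^{W_m},
$$
where the grading of each factor is multiplied by a power of $p$.
Consequently, $W$ has polynomial invariants if and only if it is generated by
reflections and every $W_i$ has polynomial invariants.
\end{theorem}

Section~\ref{gluing-section} also describes these groups explicitly. Together
with \cite{KemperMalle}, this classifies the groups with polynomial invariants
and no trivial composition factor. They include all those whose degrees have a
common prime divisor other than $p$. We do not obtain the full classification:
groups with trivial composition factors, such as $p$-groups, remain open. Note
that Theorem~\ref{subquotient-theorem} does apply to them.

\subsection{Bimahonian distributions}

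Identify $V$ with $k^n$, and let $\sigma$ be a field automorphism of $k$, for
instance a power of Frobenius, acting entrywise on vectors and matrices. Put
$$
\diag^\sigma W:=\{(w,\sigma(w)): w \in W\} \subset GL(V \oplus V).
$$
When $W$ has polynomial invariants, one of the descriptions of the bimahonian
distribution in \cite{BRS} still makes sense:
\begin{equation}
\label{bimahonian-defn}
W^\sigma(t,q):=\Hilb\bigl(k[V\oplus V]^{\diag^\sigma W};\,t,q\bigr)
\prod_{i=1}^n(1-t^{d_i})(1-q^{d_i}).
\end{equation}
This lies in $\ZZ[t,q]$ by Hilbert's syzygy theorem. For $W=\symm_n$ permuting
coordinates it is independent of $p$ and $\sigma$, and is the joint
distribution $\symm_n(t,q)$ of the major indices of $w$ and $w^{-1}$. A lemma
of Gordon \cite{Gordon} implies (see \cite[\S5]{BRS}) that
\begin{equation}
\label{Gordon-evaluation}
\symm_n(\omega,\omega)=d^m\, m!\;\symm_r(\omega,\omega)
\end{equation}
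whenever $\omega \in \CC^\times$ has order $d$ and $n=md+r$ with $0 \leq r<d$.

Fix an embedding $\zeta \mapsto \widehat{\zeta}$ of the group of roots of
unity of $k$ into $\CC^\times$. An element $c \in W$ is {\it regular}, with
{\it regular eigenvalue} $\zeta$, if $V(c,\zeta)$ contains a vector with
trivial stabilizer.

\begin{theorem}
\label{sieving-theorem}
Let $W$ have polynomial invariants.
\begin{enumerate}
\item[(i)] If $c,c'$ are regular, with regular eigenvalues $\zeta,\zeta'$, then
$$
W^\sigma\bigl(\widehat{\zeta},\widehat{\sigma(\zeta')}\bigr)
=|\{w \in W: cw=wc'\}|.
$$
\item[(ii)] For any root of unity $\zeta$, with maximal eigenspace
$E=V(w,\zeta)$, one has
$$
W^\sigma\bigl(\widehat{\zeta},\widehat{\sigma(\zeta)}\bigr)=|N|\cdot\beta .
$$
Here $\beta$ is an algebraic integer, given by \eqref{beta-defn}, which
depends only on $\zeta$, $\sigma$ and the coset $wG$.
\end{enumerate}
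\end{theorem}

Part (i) is the modular form of the bicyclic sieving phenomenon of \cite{BRS}.
Part (ii) identifies the factor $d^m m!$ in \eqref{Gordon-evaluation} as the
order of a subquotient, and the other factor as the contribution of the
parabolic subgroup $G$.

\section{Maximal eigenspaces and the invariants of their fixers}
\label{eigenspace-section}

In this section $W$ has polynomial invariants, and the notation is that of
Definition~\ref{subquotient-defn}. Write
$$
\pi=(f_1,\ldots,f_n): V \longrightarrow Z:=V/W \cong k^n .
$$
This map is finite, and its fibers are the $W$-orbits. Let $Z_d \subset Z$ be
the coordinate subspace defined by $z_i=0$ for all $i$ with $d \nmid d_i$, and
let $a:=\dim Z_d$.

We use two standard facts \cite[Exp.~V, \S2 and Exp.~X, \S3]{SGA1}.
\begin{enumerate}
\item[(A)] Let a finite group $\Gamma$ act on an affine variety $X$, and let
the subgroup $H$ contain the stabilizer of $x \in X$. Then
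$X/H \rightarrow X/\Gamma$ is \'etale at the image of $x$.
\item[(B)] (Purity.) A finite surjective map from a normal variety to a smooth
variety which is \'etale in codimension one is \'etale.
\end{enumerate}

Call $v \in E$ {\it generic} if its stabilizer is $G$ and it lies in no other
maximal $\zeta$-eigenspace. This excludes only finitely many proper subspaces
of $E$. The first lemma is Springer's \cite[\S3]{Springer}, and his argument
is insensitive to the characteristic.

\begin{lemma}
\label{Springer-lemma}
One has $\dim E=a$ and $\pi(E)=Z_d$, and all maximal $\zeta$-eigenspaces are
$W$-conjugate. If $v \in E$ is generic, then $Wv \cap E=Nv$.
\end{lemma}

\begin{proof}
The vectors $v$ and $\zeta v$ lie in the same orbit exactly when
$(\zeta^{d_i}-1)f_i(v)=0$ for all $i$. Hence
$$
\pi^{-1}(Z_d)=\bigcup_{w \in W}V(w,\zeta),
$$
and $E$ is an irreducible component of this set. The set is cut out by $n-a$
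equations, so $\dim E \geq a$. Since $\pi$ is finite, $\dim E=a$ and
$\pi(E)=Z_d$.

Let $E'$ be any maximal $\zeta$-eigenspace and $v \in E$ generic. As
$\pi(E')=Z_d$, there is a $g \in W$ with $gv \in E'$. For every such $g$ one
has $v \in g^{-1}E'$, and therefore $gE=E'$. This proves conjugacy, and the
case $E'=E$ gives the last assertion.
\end{proof}

The new feature in characteristic $p$ is that the algebra
\begin{equation}
\label{B-defn}
B:=\{f|_E : f \in k[V]^G\}
\end{equation}
can be smaller than $k[E]$. It is graded and $N$-stable. To describe it, put
$$
L_j:=\{x \in E^*: x^{p^j} \in B\},
$$
so that $L_0 \subset L_1 \subset \cdots$ is a chain of $N$-stable subspaces of
$E^*$. The second half of the next proof is a familiar argument about additive
polynomials; compare Hironaka \cite{Hironaka}.

\begin{lemma}
\label{additive-lemma}
If $p^e$ is the largest power of $p$ dividing $|G|$, then $L_e=E^*$.
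Furthermore, $B$ is generated by the elements $x^{p^j}$ with $j \geq 0$ and
$x \in L_j$.
\end{lemma}

\begin{proof}
Let $\tilde x \in V^*$ restrict to $x \in E^*$. The polynomial
$\prod_{g \in G}(u+g\tilde x)$ in the variable $u$ has $G$-invariant
coefficients, and restricts on $E$ to
$(u^{p^e}+x^{p^e})^{|G|/p^e}$. One coefficient of this is a nonzero scalar
times $x^{p^e}$. Thus $L_e=E^*$.

Choose a basis $x_1,\ldots,x_a$ of $E^*$ adapted to the chain $(L_j)$, and let
$r_i$ be the least power of $p$ with $x_i^{r_i} \in B$. The algebra
$B_0:=k[x_1^{r_1},\ldots,x_a^{r_a}] \subset B$ is the one generated by all the
$x^{p^j}$ with $x \in L_j$.

Suppose $f \in B \setminus B_0$ is homogeneous of least degree. After
subtracting an element of $B_0$, we may assume that no monomial of $f$ lies in
$B_0$. Translations of $V$ by vectors of $E$ commute with $G$, so they
preserve $B$. Since $k$ is infinite, $B$ is then stable under the Hasse
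derivatives
$$
D^\gamma: x^\alpha \longmapsto \binom{\alpha}{\gamma}x^{\alpha-\gamma},
$$
which are the coefficients in the expansion of a translate. By minimality,
$D^\gamma f \in B_0$ for all $\gamma \neq 0$.

Let $x^\alpha$ be a monomial of $f$. Choose $i$ with $r_i \nmid \alpha_i$, and
let $p^j<r_i$ be the largest power of $p$ dividing $\alpha_i$. Define $\gamma$
by $x^{\alpha-\gamma}=x_i^{p^j}$. Since $\binom{\alpha_i}{p^j} \neq 0$ in $k$,
the monomial $x_i^{p^j} \notin B_0$ occurs in $D^\gamma f$. Hence $\gamma=0$.

Thus $f$ is a linear combination of monomials $x_i^{p^j}$, all with the same
$j$. This means that $f=x^{p^j}$ for a linear form $x$. But then $x \in L_j$
and $f \in B_0$, a contradiction.
\end{proof}

The statement of Lehrer and Springer holds verbatim once $k[E]$ is replaced
by $B$.

\begin{proposition}
\label{B-invariants-prop}
One has $B^N=k[\,f_i|_E : d \mid d_i\,]$, a polynomial algebra in $a$
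variables. The group $N \subset GL(E)$ is generated by reflections.
\end{proposition}

\begin{proof}
Let $Y:=V/G$ and $Y_E:=\Spec\, B$, a closed subvariety of $Y$. By
Lemma~\ref{additive-lemma}, $Y_E$ is an affine space of dimension $a$, and
$E \rightarrow Y_E$ is a finite $N$-equivariant bijection.

Let $y \in Y_E$ be the image of a generic vector. By (A), the map
$\rho: Y \rightarrow Z$ is \'etale at $y$. So the scheme $\rho^{-1}(Z_d)$ is
\'etale over $Z_d$ at $y$, and its local ring there is a domain of dimension
$a$. It contains $Y_E$ as a closed subscheme of the same dimension, and hence
agrees with $Y_E$ near $y$. Therefore the function field of $Y_E$ is separable
over that of $Z_d$, and so is the function field of $Y_E/N$.

By Lemma~\ref{Springer-lemma}, the finite map $Y_E/N \rightarrow Z_d$ is
injective over a dense open set. Being separable, it is birational. Since
$Z_d$ is normal, it is an isomorphism. This is the first assertion.

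For the second we use Serre's argument \cite{Serre}. Let $N_0 \subset N$ be
the subgroup generated by reflections. Outside a finite union of subspaces of
codimension at least two, every vector of $E$ has its stabilizer in $N_0$. By
(A) and (B), the map $Y_E/N_0 \rightarrow Y_E/N=Z_d$ is \'etale. Its degree is
$[N:N_0]$, and the origin has only one preimage. Thus $N=N_0$.
\end{proof}

It remains to pass from $B^N$ to its purely inseparable extension $k[E]^N$.
Such extensions can destroy regularity, so we need to know more about $N$.
The key observation is that $N$ contains the scalar $\zeta$. If $\zeta \neq 1$,
it therefore acts nontrivially on every composition factor of $E$.

\section{Gluing and proof of Theorem~\ref{classification-theorem}}
\label{gluing-section}

It is convenient here to let groups act on the space $M$ of linear forms, and
hence on $\Sym(M)$. Being a reflection is unaffected by passing to the dual.

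We first recall the gluing construction. Its input consists of
\begin{enumerate}
\item[$\bullet$] a finite group $H' \subset GL(M')$,
\item[$\bullet$] a finite subfield $F \subset k$ and a group
$H'' \subset GL_r(F)$, acting on a $k$-space $X$ with basis $x_1,\ldots,x_r$,
and
\item[$\bullet$] a finite $H'$-stable $F$-subspace $\Lambda \subset M'$.
\end{enumerate}
Let $T_\Lambda \cong \Lambda^r$ consist of the automorphisms of $M' \oplus X$
that fix $M'$ pointwise and send each $x_j$ to $x_j+\lambda_j$ with
$\lambda_j \in \Lambda$. The {\it glued group} is
\begin{equation}
\label{glued-group}
T_\Lambda \rtimes (H' \times H'') \subset GL(M' \oplus X).
\end{equation}
It is generated by reflections whenever $H'$ and $H''$ are.

To recognize glued groups we need two facts about spans over the prime field.

\begin{lemma}
\label{span-lemma}
Let $H \subset GL(M)$ be finite, and let $R \subset \End_k(M)$ be its
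$\FF_p$-span.
\begin{enumerate}
\item[(i)] If $M$ has no trivial composition factor, then
$1_M=\sum_{h \in H}c_h(h-1)$ for some integers $c_h$.
\item[(ii)] If $M$ is irreducible of dimension $r$, then in a suitable basis
$R=\Mat_r(F)$ for a finite subfield $F \subset k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note first that the radical of $\FF_pH$ spans a nilpotent ideal of $kH$, so it
kills every simple $kH$-module. Such a module is therefore semisimple over
$\FF_pH$.

For (i), the elements $h-1$ span an ideal $I$ of $R$ with $R=\FF_p+I$. If
$I \neq R$, then the trivial $\FF_pH$-module is a quotient of $R$, and $R$
embeds in a direct sum of copies of $M$. So the trivial module is an
$\FF_pH$-subquotient of some composition factor of $M$. By semisimplicity that
factor has a nonzero fixed vector, contrary to hypothesis.

For (ii), the finite ring $R$ is semisimple. By Schur's lemma its center
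consists of scalars, and so is a finite subfield $F$ of $k$. By Wedderburn's
theorems $R \cong \Mat_s(F)$ for some $s$. The map
$R \otimes_F k \rightarrow \End_k(M)$ is injective since its source is simple,
and surjective by Burnside's theorem. Thus $s=r$, and the matrix units of $R$
provide the basis.
\end{proof}

\begin{proposition}
\label{splitting-prop}
Let $H \subset GL(M)$ be a finite group generated by reflections, and assume
that $M$ has no trivial composition factor. Let $M'$ be a maximal submodule,
and let $H',H''$ be the images of $H$ in $GL(M')$ and $GL(M/M')$. Then $H'$
and $H''$ are generated by reflections, and for a suitable complement $X$ to
$M'$ the group $H$ has the form \eqref{glued-group}.
\end{proposition}

\begin{proof}
A reflection acts nontrivially on at most one of $M'$ and $M/M'$, and it acts
there as a reflection. Hence $H'$ and $H''$ are generated by reflections, and
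the map
$$
H \longrightarrow \Gamma:=H' \times H''
$$
is surjective. Via $t \mapsto t-1$, its kernel $T$ becomes a finite
$\Gamma$-stable additive subgroup of $U:=\Hom_k(M/M',M')$.

We claim that $H^1(\Gamma,U/T)=0$. By Lemma~\ref{span-lemma}(i), applied to
$M'$ and to $(M/M')^*$, there are integers $c'_g,c''_h$ with
\begin{equation}
\label{two-identities}
\sum_{g \in H'}c'_g(g-1)=1=\sum_{h \in H''}c''_h(h-1)
\end{equation}
as operators on $U$, and hence on $U/T$. Let $\theta$ be a $1$-cocycle. Any
$g \in H'$ commutes with any $h \in H''$, so
\begin{equation}
\label{commuting-cocycle}
(h-1)\theta(g)=(g-1)\theta(h).
\end{equation}
Multiplying by $c''_h$ and summing over $h$ gives $\theta(g)=(g-1)b$, where
$b:=\sum_h c''_h\theta(h)$. After subtracting the coboundary of $b$, we may
assume that $\theta$ vanishes on $H'$. Then \eqref{commuting-cocycle} gives
$(g-1)\theta(h)=0$ for all $g$, and the first identity in
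\eqref{two-identities} gives $\theta(h)=0$. This proves the claim.

The linear complements to $M'$ in $M$ form a principal homogeneous space under
$U$, with a compatible action of $H$ in which $T$ acts by translations. Their
$T$-orbits form a principal homogeneous space under $U/T$, with a compatible
action of $\Gamma$. By the claim, $\Gamma$ has a fixed point. In other words,
there is a complement $X$ whose $H$-orbit equals its $T$-orbit. The stabilizer
of $X$ then maps isomorphically to $\Gamma$, so that
$$
H=T \rtimes (H' \times H'')
$$
with $H' \times H''$ acting block diagonally on $M' \oplus X$.

Finally, choose a basis $x_1,\ldots,x_r$ of $X$ as in
Lemma~\ref{span-lemma}(ii). The subgroup $T \subset \Hom_k(X,M')$ is stable
under precomposition with $H''$, and hence with all of $\Mat_r(F)$.
Precomposing with matrix units shows that $T=T_\Lambda$, where $\Lambda$ is the
set of values taken at $x_1$ by the maps in $T$. This is a finite $H'$-stable
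$F$-subspace of $M'$.
\end{proof}

For a subalgebra $A$ of a polynomial algebra and a power $Q$ of $p$, write
$$
A^{[Q]}:=\{f^Q: f \in A\}.
$$
Since $k$ is perfect, this is again a $k$-subalgebra, and it is a polynomial
algebra if and only if $A$ is. The next proposition computes invariants by the
usual method for glued groups. Its point is that a single decomposition works
for all choices of the exponents $Q_i$.

\begin{proposition}
\label{tensor-prop}
Let $H \subset GL(M)$ be as in Proposition~\ref{splitting-prop}, and fix a
composition series $0=M_0 \subset M_1 \subset \cdots \subset M_m=M$. There are
graded subalgebras $A_1,\ldots,A_m$ of $\Sym(M)$ with the following properties.
\begin{enumerate}
\item[(i)] $A_i$ is isomorphic to $\Sym(M_i/M_{i-1})^H$, with its grading
multiplied by a power of $p$.
\item[(ii)] Let $Q_1 \leq \cdots \leq Q_m$ be powers of $p$, and let $C$ be
the algebra generated by all $x^{Q_i}$ with $1 \leq i \leq m$ and $x \in M_i$.
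Then multiplication gives an isomorphism
$$
A_1^{[Q_1]} \otimes \cdots \otimes A_m^{[Q_m]} \cong C^H .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Use induction on $m$, the case $m=0$ being trivial. Apply
Proposition~\ref{splitting-prop} with $M'=M_{m-1}$, and let
$A_1,\ldots,A_{m-1} \subset \Sym(M')$ be the algebras attached to $H'$. The
polynomial
$$
\phi(u):=\prod_{\lambda \in \Lambda}(u+\lambda)
$$
has coefficients in $\Sym(M')^{H'}$. It is $F$-linear in $u$, because its roots
form a finite $F$-vector space. Consequently the elements $y_j:=\phi(x_j)$,
which are homogeneous of degree $|\Lambda|$, are fixed by $T_\Lambda$ and by
$H'$. Also $H''$ acts on them by the same matrices as on the $x_j$. They are
algebraically independent over $\Sym(M')$, so
$$
A_m:=k[y_1,\ldots,y_r]^{H''}
$$
satisfies (i).

For (ii), write $Q=Q_m$. Then $C=C'[x_1^Q,\ldots,x_r^Q]$, where $C'$ is the
corresponding polynomial subalgebra of $\Sym(M')$. Since $Q \geq Q_i$ for all
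$i$, one has $\lambda^Q \in C'$ for every $\lambda \in \Lambda$. Thus
$$
y_j^Q=\prod_{\lambda \in \Lambda}(x_j^Q+\lambda^Q)
$$
is monic of degree $|\Lambda|$ in $x_j^Q$, with coefficients in $C'$. It follows
that $C$ is free of rank $|\Lambda|^r=|T_\Lambda|$ over the polynomial algebra
$C'[y_1^Q,\ldots,y_r^Q]$. This algebra is normal and is fixed by $T_\Lambda$,
which acts faithfully on $C$. By Galois theory it has the same fraction field
as $C^{T_\Lambda}$, and so the two coincide:
$$
C^{T_\Lambda}=C' \otimes k[y_1,\ldots,y_r]^{[Q]}.
$$
Here $H'$ acts only on the first factor, and $H''$ only on the second.
Therefore $C^H=(C')^{H'} \otimes A_m^{[Q]}$, and induction finishes the proof.
\end{proof}

We can now prove Theorem~\ref{classification-theorem}, in a more explicit form.

\vskip .1in
\noindent
{\bf Theorem~\ref{classification-theorem} (rephrased).}
{\it
Assume that $V$ has no trivial composition factor. If $W$ is generated by
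reflections, then it is built by successive gluings from $W_1,\ldots,W_m$, and
$k[V]^W \cong \bigotimes_i k[V_i]^{W_i}$ with gradings multiplied by powers of
$p$. Moreover, $W$ has polynomial invariants if and only if it is built by
successive gluings from irreducible groups with polynomial invariants.
}

\begin{proof}
For the first assertion, apply Propositions~\ref{splitting-prop} and
\ref{tensor-prop} to $M=V^*$, with every $Q_i=1$.

A finitely generated connected graded algebra needs at least as many
generators as its Krull dimension, with equality exactly when it is a
polynomial algebra. Both numbers add under tensor products. So a tensor product
of such algebras is polynomial if and only if each factor is. The second
assertion now follows from the first, since groups with polynomial invariants
are generated by reflections \cite{Serre}, and gluing preserves this property.
\end{proof}

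\begin{remark}
The hypothesis on composition factors cannot be dropped. The matrices
$$
\begin{pmatrix} I & S \\ 0 & I \end{pmatrix},
\qquad S \text{ a symmetric } 2 \times 2 \text{ matrix over } \FF_p,
$$
form a reflection group with only trivial composition factors, and its
invariants are not polynomial; see Nakajima \cite{Nakajima79}.
\end{remark}

\section{Proof of Theorem~\ref{subquotient-theorem}}
\label{subquotient-section}

\noindent
{\bf Theorem~\ref{subquotient-theorem}.}
{\it
If $W$ has polynomial invariants, then
$$
k[E]^N=k[g_1,\ldots,g_a],
\qquad
k\bigl[\,f_i|_E \,:\, d \mid d_i\,\bigr]=k[g_1^{q_1},\ldots,g_a^{q_a}]
$$
for homogeneous $g_j$ and powers $q_j$ of $p$ dividing $|G|$. All the $q_j$
equal $1$ if and only if $E$ has a $G$-stable complement in $V$.
}

\begin{proof}
The cases $\zeta=1$ and $E=0$ are trivial, so exclude them. By
Proposition~\ref{B-invariants-prop}, $N$ is generated by reflections. It
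contains the scalar $\zeta \neq 1$, so $M:=E^*$ has no trivial composition
factor.

Refine the chain $(L_j)$ to a composition series $(M_i)$, and let $Q_i$ be the
least $p^j$ with $M_i \subset L_j$. By Lemma~\ref{additive-lemma}, each $Q_i$
divides $|G|$, and the algebra $C$ of Proposition~\ref{tensor-prop} is $B$.
Applying that proposition once with these exponents and once with all
exponents equal to $1$ gives
$$
B^N=A_1^{[Q_1]} \otimes \cdots \otimes A_m^{[Q_m]},
\qquad
k[E]^N=A_1 \otimes \cdots \otimes A_m .
$$
By Proposition~\ref{B-invariants-prop}, $B^N$ is the polynomial algebra
$k[\,f_i|_E : d \mid d_i\,]$. Hence each $A_i^{[Q_i]}$ is polynomial, and so is
each $A_i$. Let $g_1,\ldots,g_a$ be the union of homogeneous free generating
sets of the $A_i$, and put $q_j:=Q_i$ when $g_j$ comes from $A_i$. This gives
both equalities.

All the $q_j$ equal $1$ exactly when $L_0=E^*$, that is, when every linear form
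on $E$ extends to a $G$-invariant linear form on $V$. As $G$ acts trivially on
$E$, this is equivalent to the existence of a $G$-equivariant projection
$V \rightarrow E$.
\end{proof}

The proof constrains the degrees of {\it every} group with polynomial
invariants, including those not covered by
Theorem~\ref{classification-theorem}.

\begin{corollary}
\label{degree-corollary}
Let $W$ have polynomial invariants, and let $\zeta$ have order $d>1$.
\begin{enumerate}
\item[(i)] One has $\prod_{d \mid d_i}d_i=q_1 \cdots q_a\,|N|$.
\item[(ii)] After each is divided by a suitable power of $p$, the degrees of
$W$ divisible by $d$ can be partitioned into the lists of degrees of
irreducible groups with polynomial invariants.
\item[(iii)] The regular elements with regular eigenvalue $\zeta$, if there are
any, form one conjugacy class. For such an element $c$, the group $\Cent_W(c)$
acts faithfully on $V(c,\zeta)$, and its invariants are freely generated by
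the restrictions of the $f_i$ with $d \mid d_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
The degrees divisible by $d$ are the numbers $q_j\deg g_j$. This gives (i),
and by Proposition~\ref{tensor-prop}(i) it gives (ii).

For (iii), let $v \in V(c,\zeta)$ have trivial stabilizer. Then $c$ is the only
element sending $v$ to $\zeta v$. So $E=V(c,\zeta)$ is maximal, $G=1$, and $c$
is determined by $E$. Conjugacy follows from Lemma~\ref{Springer-lemma}. Also
the stabilizer of $E$ is exactly $\Cent_W(c)$, so the last assertion is
Theorem~\ref{subquotient-theorem} with $G=1$.
\end{proof}

\section{Bicyclic sieving and proof of Theorem~\ref{sieving-theorem}}
\label{sieving-section}

We compare a graded module at the origin with its fiber at another fixed
point, which is also the strategy of \cite{RSWebb,BRSW}. For an operator
$\gamma$ of finite order prime to $p$ on a finite-dimensional $k$-space $U$,
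let $\Br(\gamma \,|\, U)$ be the sum of the complex lifts of its eigenvalues.

\begin{lemma}
\label{constancy-lemma}
Let $\gamma$, of finite order prime to $p$, act on a smooth affine variety
$\Spec\,P$ and compatibly on a finitely generated $P$-module $\mathcal{M}$.
Then
$$
\chi_z:=\sum_i(-1)^i\,\Br\bigl(\gamma \,|\, \Tor_i^P(\mathcal{M},k_z)\bigr)
$$
is a locally constant function of the $\gamma$-fixed point $z$.
\end{lemma}

\begin{proof}
Since $P$ is regular, $\mathcal{M}$ has a finite equivariant resolution by
finitely generated projective modules. Thus $\chi_z$ is the alternating sum of
the Brauer traces on their fibers at $z$. On the fixed locus each of these
vector bundles is the direct sum of its $\gamma$-eigenbundles, whose ranks are
locally constant.
\end{proof}

We now define the factor $\beta$. Let $E=V(w,\zeta)$ be maximal, and put
$$
\mathcal{M}_G:=k[V \oplus V]^{\diag^\sigma G},
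\qquad
P_G:=k[V \oplus V]^{G \times \sigma(G)},
\qquad
\tau:=\bigl(\zeta w^{-1},\,\sigma(\zeta w^{-1})\bigr).
$$
The map $\tau$ fixes $E \oplus \sigma(E)$ pointwise, and acts on both rings by
pullback. Since $w^d \in G$, this action has order dividing $d$. Set
\begin{equation}
\label{beta-defn}
\beta:=\sum_i(-1)^i\,\Br\bigl(\tau \,|\, \Tor_i^{P_G}(\mathcal{M}_G,k)\bigr),
\end{equation}
where $k$ is the residue field at the origin. The proof below shows that this
sum is finite.

\begin{proof}[Proof of Theorem~\ref{sieving-theorem}]
Define $\mathcal{M}$ and $P$ as above, with $W$ in place of $G$. Let
$\gamma=(\zeta,\sigma(\zeta'))$ act on $V \oplus V$ by scalars and on functions
by pullback, where $\zeta'=\zeta$ in part (ii). A bigraded minimal free
resolution of $\mathcal{M}$ over $P$ shows that
$$
W^\sigma(t,q)=\sum_i(-1)^i\,\Hilb\bigl(\Tor_i^P(\mathcal{M},k);\,t,q\bigr),
$$
so the value to be computed is $\chi_0$. The fixed locus of $\gamma$ in
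$\Spec\,P$ is a coordinate subspace, hence connected. By
Lemma~\ref{constancy-lemma} we may compute $\chi_z$ at any fixed point $z$.

Write $[v,v']$ for the image of $(v,\sigma(v'))$ in $\Spec\,\mathcal{M}$. These
points correspond to the diagonal $W$-orbits of pairs $(v,v')$, and
$\gamma[v,v']=[\zeta v,\zeta'v']$. Each $\Tor_i^P(\mathcal{M},k_z)$ is the direct
sum of its localizations at the points above $z$. These summands are permuted
by $\gamma$, and only those at $\gamma$-fixed points contribute to $\chi_z$.

For (i), choose $v \in V(c,\zeta)$ and $v' \in V(c',\zeta')$ with trivial
stabilizers, and let $z$ be the image of $[v,v']$. By (A), $\Spec\,\mathcal{M}$
is \'etale over $\Spec\,P$ above $z$, so every fixed point contributes $1$. The
points above $z$ are the $[v,wv']$ for $w \in W$. They are distinct, and
$$
\gamma[v,wv']=[cv,wc'v']=[v,c^{-1}wc'v'].
$$
This proves (i).

For (ii), let $v \in E$ be generic, and let $z$ be the image of $[v,v]$. A point
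$[v,gv]$ is fixed exactly when $v$ and $gv$ lie in a common eigenspace
$V(u,\zeta)$. By genericity this means that $gv \in E$, that is, $gv \in Nv$ by
Lemma~\ref{Springer-lemma}. The stabilizer of $v$ fixes $E$ pointwise, so the
points $[v,hv]$ for $h \in N$ are distinct. Thus there are exactly $|N|$ fixed
points above $z$.

It remains to see that each contributes $\beta$. Both $v$ and $hv$ have
stabilizer $G$. By (A), the maps
$$
\Spec\,\mathcal{M}_G \rightarrow \Spec\,\mathcal{M},
\qquad
\Spec\,P_G \rightarrow \Spec\,P
$$
induce isomorphisms of completed local rings at the images of
$b:=(v,\sigma(hv))$, and they intertwine $\tau$ with $\gamma$. Since
$G \times \sigma(G)$ fixes $b$, only one point of $\Spec\,\mathcal{M}_G$ lies
above the image of $b$ in $\Spec\,P_G$. Hence the contribution of $[v,hv]$ is
the sum \eqref{beta-defn}, taken at $b$ instead of at the origin. Translation
by $b$ commutes with $G \times \sigma(G)$ and with $\tau$, so the two sums
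agree term by term.
\end{proof}

\section{Symmetric and general linear groups}
\label{examples-section}

We close with two families, one for each kind of behavior in
Theorem~\ref{subquotient-theorem}.

\begin{example}
Let $W=\symm_n$ permute coordinates, let $d>1$, and write $n=md+r$ with
$0 \leq r<d$. Take $w$ to be a product of $m$ disjoint $d$-cycles on the first
$md$ letters. Then $E=V(w,\zeta)$ has dimension $m$, so it is maximal. The
group $G=\symm_r$ permutes the last $r$ letters, and
$N=\ZZ/d\ZZ \wr \symm_m$. Here $E$ has a $G$-stable complement even when $p$
divides $r!$, so all $q_j=1$.

The first $md$ coordinates enter $\mathcal{M}_G$ and $P_G$ only as a common
polynomial tensor factor, while on the last $r$ coordinates $\tau$ acts by the
scalars $(\zeta,\sigma(\zeta))$. Hence
$\beta=\symm_r(\widehat\zeta,\widehat{\sigma(\zeta)})$, and
Theorem~\ref{sieving-theorem}(ii) with $\sigma$ the identity is
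\eqref{Gordon-evaluation}.
\end{example}

\begin{example}
\label{GL-example}
Let $q$ now denote a power of $p$, and let $W=GL_n(\FF_q)$. Its degrees are
those of the Dickson invariants, $q^n-q^i$ for $0 \leq i<n$. Let $d>1$, let $e$
be the order of $q$ modulo $d$, and write $n=me+r$ with $0 \leq r<e$. The
degrees divisible by $d$ are
\begin{equation}
\label{Dickson-degrees}
q^r(q^{em}-q^{ej}), \qquad 0 \leq j<m .
\end{equation}
Identify $\FF_q^n$ with $\FF_{q^e}^m \oplus \FF_q^r$, and let $w$ act as $\zeta$
on the first summand and as $1$ on the second. Then $E=V(w,\zeta)$ has
dimension $m$, and $G$ is the pointwise stabilizer of the first summand. An
element of $W$ preserves $E$ exactly when it preserves the first summand and
acts $\FF_{q^e}$-linearly there. So $N=GL_m(\FF_{q^e})$, with degrees
$q^{em}-q^{ej}$. These are the numbers \eqref{Dickson-degrees} divided by $q^r$.
Thus the restricted Dickson invariants fail to generate $k[E]^N$ whenever $m$
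and $r$ are both positive.
\end{example}

Over $\CC$, the theory extends to cosets $W\varphi$, where $\varphi$ has finite
order and normalizes $W$; see \cite{LehrerSpringer}. In that setting the
subquotient need not contain a nontrivial scalar, so our use of
Theorem~\ref{classification-theorem} breaks down.

\begin{question}
Let $W$ have polynomial invariants, and let $\varphi$ normalize $W$ and have
finite order prime to $p$. Does the group induced by $W$ on a maximal member
of $\{V(w\varphi,\zeta)\}_{w \in W}$ always have polynomial invariants?
\end{question}

\end{document}
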